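\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\nl}{\mathrm{(NL)}}
\newcommand{\ngt}{\mathrm{(NGT)}}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\supp}{supp}

\title{\textsc{Property $\nl$ for homeomorphism and\\ diffeomorphism groups of manifolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
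\maketitle

\begin{abstract}
Let $M$ be a connected manifold of dimension at least three. We prove that the identity component of the group of compactly supported homeomorphisms of $M$ has Property $\nl$: none of its elements is loxodromic in any isometric action on a hyperbolic space. The same holds for diffeomorphisms. Hence the fine curve graph of a surface has no counterpart in higher dimensions, and for a closed manifold $M$ the group $\Homeo_0(M)$ fails to be $\nl$ exactly when $M$ is a surface other than the sphere. We also show that volume-preserving diffeomorphism groups in dimension at least three have no action of general type, although they can have many quasimorphisms. The proofs rest on a new criterion which needs neither bounded generation nor high transitivity. It also applies to the alternating full group of every minimal action on a Cantor set.
\end{abstract}

\tableofcontents

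\section{Introduction}

Which groups can be studied through their actions on Gromov hyperbolic spaces? Balasubramanya, Fournier-Facio and Genevois \cite{BFFG} began a systematic study of those that cannot.

\begin{definition}[\cite{BFFG}]
A group has \emph{Property $\nl$} if it has no loxodromic element in any isometric action on a hyperbolic space. It is \emph{hereditary $\nl$} if the same is true of each finite-index subgroup. It has \emph{Property $\ngt$} if none of its actions on hyperbolic spaces is of general type.
\end{definition}

Examples of $\nl$ groups include higher-rank lattices \cite{Hae} and many Thompson-like groups of homeomorphisms of the Cantor set and of the circle \cite{Gen,BFFG,FFWZ}.

Surfaces behave very differently. Bowden, Hensel and Webb \cite{BHW} discovered that, for a closed orientable surface $S$ of positive genus, the simple groups $\Homeo_0(S)$ and $\Diff_0(S)$ have general type actions on a hyperbolic graph, the \emph{fine curve graph}. Their construction has been extended to non-orientable surfaces \cite{KK,Bok1,Bok2} and to area-preserving maps of the sphere \cite{JW}, and there are now actions on quasi-trees as well \cite{JL}. This raises the question of whether anything similar exists in higher dimensions. We show that it does not.

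\subsection{Homeomorphisms and diffeomorphisms}

Our manifolds have no boundary, and need not be compact or orientable. For $0\le r\le\infty$, let $\Diff^r_c(M)_0$ be the group of $C^r$ diffeomorphisms that are joined to the identity by a compactly supported isotopy. For $r\geq 1$ the manifold is assumed to be smooth. For $r=0$ it is any topological manifold, and the group is $\Homeo_c(M)_0$.

\begin{theorem}[Section \ref{s:manifolds}]\label{thm:main}
Let $M$ be a connected manifold of dimension $d\ge3$, and let $0\le r\le\infty$ with $r\ne d+1$. Then $\Diff^r_c(M)_0$ is hereditary $\nl$.
\end{theorem}

This is a statement about abstract groups: the actions are not assumed to be continuous, and the hyperbolic spaces need not be proper or separable. The value $r=d+1$ is the one missing from Mather's simplicity theorem. For this value the conclusion holds for the commutator subgroup (Remark \ref{rem:critical}).

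Together with the known results in low dimensions, we obtain a complete classification.

\begin{corollary}[Section \ref{s:consequences}]\label{cor:classification}
For a closed connected manifold $M$, the following are equivalent:
\begin{enumerate}[noitemsep]
\item $\Homeo_0(M)$ acts on a hyperbolic space with a loxodromic element;
\item $\Homeo_0(M)$ has a general type action on a hyperbolic space;
\item $M$ is a surface other than the sphere.
\end{enumerate}
\end{corollary}

It also follows that, for a closed manifold of dimension at least three, every general type action of $\Homeo(M)$ or $\Diff(M)$ comes from the mapping class group (Corollary \ref{cor:mcg}).

Two lines of earlier work bear on Theorem \ref{thm:main}. First, Calegari--Freedman and Cornulier \cite{CF} proved that every isometric action of $\Homeo(S^d)$ has bounded orbits, which settles the case of homeomorphisms of spheres. No such argument can work in general: Mann and Rosendal \cite{MR} showed that $\Homeo_0(M)$ has unbounded isometric actions when $M$ is closed, $d\ge2$, and $\pi_1(M)$ has an element of infinite order.

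Second, Burago--Ivanov--Polterovich \cite{BIP} and Tsuboi \cite{Tsu1,Tsu2} proved that $\Diff_0(M)$ is uniformly perfect when $M$ is closed and $d\neq 2,4$. This rules out lineal and focal actions. It says nothing about actions of general type, as the uniformly simple group $\mathrm{PSL}_2(\R)$ shows. Excluding those is the main point of Theorem \ref{thm:main}. Since the results just quoted do not cover all our groups, we also treat lineal and focal actions directly.

\subsection{Volume-preserving diffeomorphisms}

In the presence of a volume form, Property $\nl$ can fail in every dimension. For instance, the volume-preserving diffeomorphism group of a closed hyperbolic manifold has an infinite-dimensional space of homogeneous quasimorphisms \cite{Pol,BM}, and each non-zero one gives a lineal action. Actions of general type nevertheless remain confined to dimension two.

\begin{theorem}[Section \ref{s:volume}]\label{thm:volume}
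Let $M$ be a closed connected manifold of dimension at least three, with a volume form $\omega$. Then the identity component $\Diff(M,\omega)_0$ of the group of smooth volume-preserving diffeomorphisms has Property $\ngt$. So does the kernel of the flux homomorphism.
\end{theorem}

\subsection{The criterion}

Genevois's criterion for $\ngt$ \cite{Gen} assumes bounded generation. Its dynamical version \cite[Theorem 5.1]{BFFG} assumes transitivity properties that would force a closed manifold to be covered by two balls. Our criterion, Theorem \ref{thm:criterion}, looks instead at a single conjugacy class. Let $f$ be supported in a small set $B$. We ask that every conjugate of $f$ split into a bounded number of pieces, so that the union of $B$ with the support of any one piece can be displaced from itself. A Helly-type argument then forces $f$ to act trivially on the limit set of any general type action.

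On a manifold we take for $f$ a \emph{twist}, which rotates each circle of a solid torus by some angle. A conjugate of $f$ may be very distorted, but it is still a twist. A partition of unity cuts it into boundedly many twists, each supported in a disjoint union of arbitrarily narrow tubes. A ball together with such tubes behaves like a graph, and graphs can be made disjoint in dimension at least three.

On the Cantor set, the criterion gives Property $\ngt$ with no transitivity hypothesis beyond minimality. This should be compared with \cite[Section 5.2]{BFFG}.

\begin{theorem}[Section \ref{s:cantor}]\label{thm:cantor}
The alternating full group of any minimal action on a Cantor set has Property $\ngt$.
\end{theorem}

Several ingredients have a history. The use of commuting conjugates to constrain hyperbolic actions follows \cite{Gen,BFFG}, and displaceable subsurfaces play a similar role for big mapping class groups in \cite{HQR}. Lemma \ref{lem:helly} is a form of the coarse Helly property of quasiconvex sets \cite{CDV}. Compressing a set towards a low-dimensional core in order to displace it is a basic technique of \cite{BIP,Tsu1,Tsu2}.

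\paragraph{Outline of the paper.} Section \ref{s:prelim} collects background. Section \ref{s:criterion} proves the criterion and Theorem \ref{thm:cantor}. Theorems \ref{thm:main} and \ref{thm:volume} are proved in Sections \ref{s:manifolds} and \ref{s:volume}. Section \ref{s:consequences} derives some consequences.

\section{Preliminaries}\label{s:prelim}

\subsection{Hyperbolic actions}

A hyperbolic space $(X,d_X)$ is a geodesic space whose triangles are $\delta$-slim for some $\delta$. The limit set of a group $H$ acting on $X$ by isometries is denoted by $\Lambda(H)\subset\partial X$. We use Gromov's classification of actions, as recalled in \cite[Theorem 2.1]{BFFG}. In particular, $H$ is \emph{elliptic} if it has bounded orbits, which happens exactly when $\Lambda(H)=\emptyset$. The action is of \emph{general type} if $\Lambda(H)$ is infinite and $H$ fixes no point of $\partial X$.

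\begin{lemma}\label{lem:facts}
Let $H$ act on a $\delta$-hyperbolic space $X$.
\begin{enumerate}[label=(\arabic*),noitemsep]
\item If $H$ is elliptic, it has an orbit of diameter at most $\kappa$, where $\kappa$ depends only on $\delta$.
\item An isometry that moves $x$ and $y$ by at most $R$ moves each point of $[x,y]$ by at most $3R+4\delta$.
\item An isometry that commutes with $H$ fixes $\Lambda(H)$ pointwise.
\item If $H$ is not elliptic, then every point of $\partial X$ fixed by $H$ lies in $\Lambda(H)$.
\item If the action is of general type, then every open subset of $\partial X$ that meets $\Lambda(H)$ contains both limit points of some loxodromic element of $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
These facts are standard. For (1), take a quasi-centre of an orbit \cite[III.$\Gamma$.3.3]{BH}. Item (2) follows because geodesic quadrilaterals are $2\delta$-slim. For (3), note that $d_X(sho,ho)=d_X(so,o)$ when $s$ commutes with $h$. For (4), if $h$ fixes $\xi$, then the Gromov products $(ho\,|\,\xi)_o$ and $(h^{-1}o\,|\,\xi)_o$ add up to $d_X(o,ho)$ up to a bounded error. So orbit points approach $\xi$. For (5), see \cite[Section 7.4]{DSU}.
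\end{proof}

\subsection{Quasimorphisms}

A homogeneous quasimorphism $\varphi$ is invariant under conjugation and additive on commuting elements, and it vanishes if it is bounded. We write $D(\varphi)$ for its defect. The Busemann quasimorphism gives the following.

\begin{proposition}[{\cite[Proposition 2.16]{BFFG}}]\label{prop:ngt-nl}
Let $G$ have Property $\ngt$. If no subgroup of index at most $2$ in $G$ has an unbounded quasimorphism, then $G$ has Property $\nl$.
\end{proposition}

The next lemma is well known \cite{Kot,BIP}.

\begin{lemma}\label{lem:commuting}
Let $H\le G$, and suppose that for every $k$ there are $h_1,\dots,h_k\in G$ such that the subgroups $h_iHh_i^{-1}$ commute pairwise. Then every homogeneous quasimorphism $\varphi$ on $G$ restricts to a homomorphism on $H$.
\end{lemma}

\begin{proof}
The map $\Delta(x)=\prod_i h_ixh_i^{-1}$ is a homomorphism $H\to G$, and $\varphi\circ\Delta=k\varphi|_H$. So the defect of $\varphi|_H$ is at most $D(\varphi)/k$ for every $k$.
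\end{proof}

\subsection{Transformation groups}

The \emph{support} of a homeomorphism is the closure of the set of points that it moves. If $G$ is a group of homeomorphisms of $M$ and $Z\subset M$, then $G_Z$ is the subgroup of elements supported in $Z$. We use two classical theorems.

\begin{theorem}\label{thm:simple}
Let $M$ be a connected manifold of dimension $d$, and let $r\ne d+1$. Then $G=\Diff^r_c(M)_0$ is a non-abelian simple group. For every open cover $\mathcal U$ of $M$, it is generated by the subgroups $G_U$, $U\in\mathcal U$.
\end{theorem}

For $r=0$ this is due to Anderson, Fisher and Edwards--Kirby \cite{And,Fis,EK}. For $r\ge1$ simplicity is due to Epstein, Thurston and Mather \cite{Eps,Thu,Mat}, and the second assertion is the fragmentation lemma \cite[Chapter 2]{Ban}.

Now let $M$ be closed, with a volume form $\omega$. The flux homomorphism maps $\Diff(M,\omega)_0$ onto a quotient of $H^{d-1}(M;\R)$. It sends the time-one map of a divergence-free vector field $V$ to the class of $\iota_V\omega$.

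\begin{theorem}[{Thurston, see \cite[Chapter 5]{Ban}}]\label{thm:flux}
If $M$ is closed and connected and $d\ge3$, then the kernel $N$ of the flux homomorphism is simple. For every open cover $\mathcal U$ of $M$, it is generated by the subgroups $N_U$, $U\in\mathcal U$.
\end{theorem}

\section{A splitting criterion for groups of homeomorphisms}\label{s:criterion}

Let $G$ be a group of homeomorphisms of a topological space $M$. A closed set $Z\subset M$ is \emph{displaceable} if there is $a\in G$ with $Z\cap aZ=\emptyset$ and $Z\cup aZ\neq M$. The second condition is automatic when $M$ is connected. Translates and closed subsets of displaceable sets are displaceable.

\begin{theorem}\label{thm:criterion}
Let $G$ be a simple group of homeomorphisms of $M$ with the following two properties.
\begin{enumerate}
\item \emph{($\mathbf F$: Fragmentation)} If $U,V$ are open sets with $U\cup V=M$ and $U\cap V\ne\emptyset$, then $G=\langle G_U,G_V\rangle$.
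\item \emph{($\mathbf S$: Splitting)} There are a displaceable set $B$, a non-trivial $f\in G_B$ and an integer $m$ such that, for every $g\in G$, we can write
\[
gfg^{-1}=t_1\cdots t_m,
\]
where $t_j\in G_{gB}$ and $B\cup\supp(t_j)$ is displaceable for each $j$.
\end{enumerate}
Then $G$ has Property $\ngt$.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:criterion}}

We first prove two statements that involve only hyperbolic geometry.

\begin{lemma}\label{lem:helly}
For every $\delta$ there is $K$ with the following property. Let $f,t_1,\dots,t_m$ be isometries of a $\delta$-hyperbolic space. Suppose that $\langle t_1,\dots,t_m\rangle$ and all the groups $\langle f,t_j\rangle$ are elliptic. Then some point is moved by at most $K$ by each of $f,t_1,\dots,t_m$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:facts}(1) there is a point $p$ moved at most $\kappa$ by all the $t_j$. Likewise, for each $j$ there is a point $x_j$ moved at most $\kappa$ by $f$ and $t_j$. Choose geodesics $[x_i,x_j]$ for all $i,j$, let $Q$ be their union, and let $x$ be a point of the compact set $Q$ nearest to $p$. By Lemma \ref{lem:facts}(2), $f$ moves $x$ by at most $3\kappa+4\delta$.

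We claim that $x$ is within $3\delta+1$ of $[p,x_j]$ for each $j$. We may assume that $d_X(p,x)\geq 2\delta+1$. Let $z\in[p,x]$ be at distance $2\delta+1$ from $x$. If $x\in[x_a,x_b]$, the triangle with vertices $x,x_a,x_j$ shows that $[x,x_j]$ lies in the $\delta$-neighbourhood of $Q$. So every point of $[x,x_j]$ is at distance at least $d_X(p,x)-\delta$ from $p$, and is therefore more than $\delta$ away from $z$. Hence $z$ is within $\delta$ of $[p,x_j]$, which proves the claim.

Since $t_j$ moves the points of $[p,x_j]$ by at most $3\kappa+4\delta$, the lemma holds with $K=3\kappa+10\delta+2$.
\end{proof}

\begin{proposition}\label{prop:algebraic}
Let $G$ have a general type action on a hyperbolic space $X$, let $f\in G$ and let $m\geq1$. Suppose that every conjugate of $f$ is a product $t_1\cdots t_m$ such that $\langle t_1,\dots,t_m\rangle$ and all the groups $\langle f,t_j\rangle$ are elliptic. Then $f$ fixes $\Lambda(G)$ pointwise.
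\end{proposition}

\begin{proof}
Let $g\in G$ be loxodromic and fix $o\in X$. We first show that $f$ fixes $g^{+\infty}$ or $g^{-\infty}$. Below, ``bounded'' means bounded independently of $n\ge1$.

Put $f_n=g^{2n}fg^{-2n}$. By Lemma \ref{lem:helly} there is a point $x_n$ moved at most $K$ by $f$ and at most $mK$ by $f_n$. Moreover, $f$ moves $o$, and $f_n$ moves $g^{2n}o$, by exactly $d_X(o,fo)$. By Lemma \ref{lem:facts}(2), $f$ has bounded displacement on $[o,x_n]$, and $f_n$ has bounded displacement on $[x_n,g^{2n}o]$.

By the Morse lemma, $g^no$ is at bounded distance from $[o,g^{2n}o]$. So it is at bounded distance from $[o,x_n]$ or from $[x_n,g^{2n}o]$. In the first case $d_X(g^no,fg^no)$ is bounded. In the second case
\[
d_X(g^{-n}o,fg^{-n}o)=d_X(g^no,f_ng^no)
\]
is bounded. One of the cases occurs for infinitely many $n$, so $f$ fixes $g^{+\infty}$ or $g^{-\infty}$.

Thus the open set of points of $\partial X$ moved by $f$ does not contain both limit points of any loxodromic element. By Lemma \ref{lem:facts}(5), it does not meet $\Lambda(G)$.
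\end{proof}

The elliptic subgroups are supplied by fragmentation.

\begin{lemma}\label{lem:elliptic}
Suppose that $G$ satisfies \emph{($\mathbf F$)}, and let $Z$ be displaceable. Then $G_Z$ is elliptic in every general type action of $G$.
\end{lemma}

\begin{proof}
Let $a$ displace $Z$, and suppose that $G_Z$ is not elliptic. Then neither is its conjugate $G_{aZ}$. These two groups commute, so by Lemma \ref{lem:facts}(3) each fixes the limit set of the other pointwise. By Lemma \ref{lem:facts}(4), they have the same non-empty limit set $\Lambda$.

Now $G_{M\setminus Z}$ commutes with $G_Z$, and $G_{M\setminus aZ}$ commutes with $G_{aZ}$. So both fix $\Lambda$ pointwise. By ($\mathbf F$) they generate $G$. Hence $G$ fixes a point of $\partial X$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Suppose that $G$ has a general type action. In the notation of ($\mathbf S$), the group $\langle t_1,\dots,t_m\rangle$ lies in $G_{gB}$, and $\langle f,t_j\rangle$ lies in $G_{B\cup\supp(t_j)}$. These groups are elliptic by Lemma \ref{lem:elliptic}. By Proposition \ref{prop:algebraic}, $f$ is in the kernel of the action on $\Lambda(G)$. Since $G$ is simple and $f\neq1$, all of $G$ fixes $\Lambda(G)$ pointwise, a contradiction.
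\end{proof}

\subsection{A first application: minimal actions on Cantor sets}\label{s:cantor}

Let a group $\Gamma$ act minimally on a Cantor set $M$. Its topological full group consists of the homeomorphisms that agree locally with elements of $\Gamma$. An element $t$ of this group is a \emph{$3$-cycle} if $t^3=1$ and $\supp(t)=E\sqcup tE\sqcup t^2E$ for a clopen set $E$, called a base of $t$. A clopen partition of the base writes $t$ as a product of $3$-cycles with disjoint supports. The \emph{alternating full group} $A$ is generated by the $3$-cycles. It is simple by \cite[Theorem 4.1]{Nek}.

\begin{proof}[Proof of Theorem \ref{thm:cantor}]
We verify the hypotheses of Theorem \ref{thm:criterion} for $A$.

Let $U,V$ be as in ($\mathbf F$), let $t$ be a $3$-cycle with base $E$, and let $x\in E$. By minimality there are $\gamma_1,\gamma_2\in\Gamma$ such that $\gamma_1x,\gamma_2x\in U\cap V$ and the points $x,tx,t^2x,\gamma_1x,\gamma_2x$ are distinct. For every clopen set $W$ in a small neighbourhood of $x$, the five sets
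\[
W,\quad tW,\quad t^2W,\quad \gamma_1W,\quad \gamma_2W
\]
are disjoint, each lies in $U$ or in $V$, and the last two lie in both. Permuting them by means of the given identifications with $W$ defines an action of $\mathrm{Alt}(5)$. This group is generated by the cycles $(i\,4\,5)$, $i=1,2,3$, and each of these acts as an element of $A_U$ or $A_V$. So the part of $t$ with base $W$ belongs to $\langle A_U,A_V\rangle$. By compactness $E$ is a finite disjoint union of such sets $W$. This proves ($\mathbf F$).

Orbits are infinite, so any finite set is moved off itself by a product of small $3$-cycles. It therefore has a displaceable clopen neighbourhood. Thus the sets $Z^4$, with $Z$ clopen and displaceable, cover $M^4$. Fix a metric on $M$ and a Lebesgue number $\varepsilon$ of this cover for the supremum metric. Then every union of four closed sets of diameter less than $\varepsilon$ is displaceable.

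Let $M=V_1\sqcup\dots\sqcup V_k$ be a partition into non-empty clopen sets of diameter less than $\varepsilon$. Let $f$ be a non-trivial $3$-cycle supported in $B=V_1$. A conjugate $t$ of $f$ is a $3$-cycle. Partition its base according to which sets $V_i$ contain $x$, $tx$ and $t^2x$. This writes $t$ as a product of $k^3$ elements of $A$, each supported in $\supp(t)$ and in a union of three of the $V_i$. So ($\mathbf S$) holds with $m=k^3$.
\end{proof}

\section{Groups acting on manifolds}\label{s:manifolds}

Throughout this section $M$ is a connected manifold of dimension $d\ge3$, with a fixed metric inducing its topology, and $G=\Diff^r_c(M)_0$ with $r\ne d+1$.

Let $O$ be the open unit ball of $\R^d$. A \emph{chart} is a $C^r$ diffeomorphism $\psi$ from $O$ onto an open subset of $M$. Extending by the identity, we view $\psi\Diff^\infty_c(O)_0\psi^{-1}$ as a subgroup of $G$. If $\psi$ is a chart and $g\in G$, then $g\psi$ is a chart.

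\subsection{Twists and tubes}

Write $\R^d=\mathbb C\times\R^{d-2}$, and let
\[
P=\{(\rho,y)\in(0,\infty)\times\R^{d-2}:\rho^2+|y|^2<1\}\subset\R^{d-1}.
\]
The map $(\theta,(\rho,y))\mapsto(\rho e^{i\theta},y)$ identifies $S^1\times P$ with an open subset of $O$. For a compactly supported smooth function $u:P\to\R$, put
\[
\tau_u(\theta,p)=(\theta+u(p),p),
\]
and extend by the identity. Then $u\mapsto\tau_u$ is a homomorphism into $\Diff_c^\infty(O)_0$, and each $\tau_u$ preserves Lebesgue measure.

\begin{definition}
A \emph{twist} is an element $\psi\tau_u\psi^{-1}\in G$, where $\psi$ is a chart.

A \emph{tube system} $T$ consists of a chart $\psi$, a number $\eta>0$, and finitely many points $p_i$ such that the closed balls $D(p_i,2\eta)$ lie in $P$ and are pairwise disjoint. For $0\le s\le2$ we put
\[
T(s)=\bigcup_i\psi\big(S^1\times D(p_i,s\eta)\big).
\]
The union of circles $T(0)$ is the \emph{core}. The \emph{fibres} are the sets $\psi(\{\theta\}\times D(p_i,2\eta))$. The \emph{width} of $T$ is the largest diameter of a fibre.
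\end{definition}

Inverses and conjugates of twists are twists, and $G$ acts on tube systems by changing the chart. Contracting the balls $D(p_i,s\eta)$ radially gives the following.

\begin{lemma}\label{lem:shrink}
Let $T$ be a tube system, let $0<s<s'\le2$, and let $U$ be a neighbourhood of the core. There is $\sigma\in G_{T(s')}$ which preserves every fibre and satisfies $\sigma T(s)\subset U$. In particular, $\sigma$ moves each point by at most the width of $T$. \qed
\end{lemma}

Set $m=(5d)^{d-1}$. What matters in the next lemma is that this number does not depend on the width.

\begin{lemma}\label{lem:split}
Let $\tau=\psi\tau_u\psi^{-1}$ be a twist, let $g_1,\dots,g_m\in G$ and let $\lambda>0$. Then $\tau=t_1\cdots t_m$, where for each $j$:
\begin{enumerate}[label=(\arabic*),noitemsep]
\item $t_j=\psi\tau_{u_j}\psi^{-1}$ is a twist with $\supp(u_j)\subset\supp(u)$;
\item $t_j$ is supported in $T_j(1)$, for a tube system $T_j$ with chart $\psi$;
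\item $g_jT_j$ has width less than $\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\eta>0$, the open balls of radius $\eta$ centred at the points $p_v=\eta v/d$, $v\in\Z^{d-1}$, cover $\R^{d-1}$. Let $(\chi_v)$ be a smooth partition of unity subordinate to this cover. Colour $v$ by its class modulo $5d$, so that there are $m$ colours. Distinct centres of the same colour are at distance at least $5\eta$.

Let $u_j$ be the sum of the functions $\chi_vu$ with $v$ of colour $j$. Then $u=u_1+\dots+u_m$, which gives the factorisation and (1). For small $\eta$, the balls $D(p_v,2\eta)$ with $\chi_vu\ne0$ lie in a fixed compact subset of $P$. Those of colour $j$ define a tube system $T_j$ satisfying (2). Item (3) holds for small $\eta$ because each $g_j\psi$ is uniformly continuous on compact sets.
\end{proof}

\subsection{Thin sets}

A \emph{flat arc} is the image under a chart of a compact straight segment in $O$. A \emph{graph} is a finite union of flat arcs, with no condition on how they meet. Graphs are compact and nowhere dense, and their class is closed under finite unions and under the action of $G$. The core of a tube system is a graph, since smooth curves in $O$ can be straightened locally.

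The hypothesis $d\ge3$ enters through the following general position lemma. It is standard, but we include a proof because some care is needed when $r=0$.

\begin{lemma}\label{lem:position}
Let $C$ and $Y$ be graphs, let $W$ be a neighbourhood of $C$, and let $\varepsilon>0$. There is $v\in G_W$ which moves each point by less than $\varepsilon$ and satisfies $vC\cap Y=\emptyset$.
\end{lemma}

\begin{proof}
Disjointness of compact sets survives small perturbations. Treating one pair of arcs at a time, we may therefore assume that $C$ and $Y$ are flat arcs, with charts $\psi$ and $\psi'$. In the first two cases below we identify $\psi(O)$ with $O$.

\emph{Case $r\ge1$.} The set of differences $y-c$, with $y\in Y\cap O$ and $c\in C$, is a $C^1$ image of a two-dimensional manifold. It has measure zero in $\R^d$. Translation by a small vector outside this set moves $C$ off $Y$. Let $v$ be the time-one map of the corresponding constant vector field, cut off outside a neighbourhood of $C$ in $W$.

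\emph{Case $r=0$, $d\ge4$.} The set $Y$ has topological dimension $1\le d-2$, so it does not disconnect any open ball \cite[Chapter IV]{HW}. Hence the affine parametrisation $\gamma_0$ of $C$ can be approximated uniformly by a smooth path $\gamma_1$ that avoids $Y$. The linear homotopy $(\gamma_t)$ then has small velocity $\partial_t\gamma_t$. The conditions $\gamma_t(s)=\gamma_t(s')$ and $\gamma_t'(s)=0$ each consist of $d\ge4$ equations in at most three variables. By transversality, a $C^1$-small perturbation that keeps $\gamma_0$ fixed turns the homotopy into an isotopy of embeddings. Its final arc still avoids $Y$. Extend its velocity to a uniformly small time-dependent vector field supported near $C$, and let $v$ be the time-one map.

\emph{Case $r=0$, $d=3$.} We use Moise's theorem \cite[Theorem 36.1]{Moi}: a homeomorphism between open subsets of $\R^3$ can be approximated, within any positive continuous function, by a piecewise linear homeomorphism with the same domain and image. Let $\Omega$ be an open neighbourhood of $C\cap Y$ whose closure is a compact subset of $W\cap\psi(O)\cap\psi'(O)$. Approximate $(\psi')^{-1}\psi$ on $\psi^{-1}(\Omega)$ by such a map $h$, with a small error that tends to zero at the frontier. Then $w=\psi'h\psi^{-1}$ extends by the identity to a small homeomorphism of $M$. It is supported in $\overline\Omega\subset\psi(O)$, so it belongs to $G$ by the Alexander trick.

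The compact set $wC\cap Y$ lies in $\Omega$. In the chart $\psi'$, the set $wC\cap\Omega$ is a countable union of segments. As in the first case, a small generic translation near $wC\cap Y$, cut off inside $\Omega$, moves $wC$ off $Y$.
\end{proof}

The next definition records what we need to know about a neighbourhood of a graph. It makes sense without handle decompositions or triangulations.

\begin{definition}
For compact sets $Z,Z'\subset M$, write $Z\prec Z'$ if $Z$ lies in the interior of $Z'$ and the following holds: for every graph $Y$ and every $k\ge1$, there are $h_1,\dots,h_k\in G_{Z'}$ such that
\[
Y,\ h_1Z,\ \dots,\ h_kZ
\]
are pairwise disjoint. A compact set $Z$ is \emph{$n$-thin} if there is a chain $Z=Z_0\prec Z_1\prec\dots\prec Z_n$.
\end{definition}

A $1$-thin set has arbitrarily many pairwise disjoint translates. In particular, it is displaceable.

\begin{example}\label{ex:balls}
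Fix a chart, and for $0<s<1$ let $B_s$ be the image of the closed ball of radius $s$ about the origin. If $s<s'$, then $G_{B_{s'}}$ can move $B_s$ into any non-empty open subset of $B_{s'}$. Since graphs are closed and nowhere dense, $B_s\prec B_{s'}$. So $B_s$ is $n$-thin for every $n$. The same is true of the empty set.
\end{example}

We show that thinness survives the addition of a graph, and then the addition of narrow tubes.

\begin{lemma}\label{lem:addgraph}
Suppose that $Z_1\prec Z_2\prec Z_3$. If $C$ is a graph and $W$ is a compact neighbourhood of $C$, then $Z_1\cup C\prec Z_3\cup W$.
\end{lemma}

\begin{proof}
Fix a graph $Y$ and $k\ge1$. Choose $a_1,\dots,a_k\in G_{Z_3}$ such that $Y,a_1Z_2,\dots,a_kZ_2$ are pairwise disjoint. The set $Y'=a_1C\cup\dots\cup a_kC$ is a graph. So for each $i$ there is $e_i\in G_{Z_2}$ with $e_iZ_1\cap a_i^{-1}Y'=\emptyset$. Put $b_i=a_ie_i$. Since $e_i$ is supported in $Z_2$, we have
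\[
b_iZ_1\subset a_iZ_2\setminus Y'\qquad\text{and}\qquad b_i(Z_1\cup C)\subset a_iZ_2\cup Y'.
\]
Therefore
\begin{equation}\label{eq:disjoint}
b_iZ_1\text{ is disjoint from }Y\text{, and from }b_j(Z_1\cup C)\text{ for all }j\ne i.
\end{equation}

By compactness, \eqref{eq:disjoint} remains true when each $b_i$ is replaced by $h_i=b_iv_i$, provided that the $v_i$ move points by a small enough amount. Using Lemma \ref{lem:position}, choose such elements $v_1,\dots,v_k\in G_W$ in turn, so that $v_iC$ avoids the graph
\[
b_i^{-1}\big(Y\cup h_1C\cup\dots\cup h_{i-1}C\big).
\]
Then $Y$ and the sets $h_i(Z_1\cup C)$ are pairwise disjoint, and each $h_i$ is supported in $Z_3\cup W$.
\end{proof}

\begin{proposition}\label{prop:addtubes}
Let $n\geq 1$ and let $Z$ be $3n$-thin. There is $\lambda>0$ such that $Z\cup T(1)$ is $n$-thin for every tube system $T$ of width less than $\lambda$.
\end{proposition}

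\begin{proof}
Take a chain $Z=Z_0\prec\dots\prec Z_{3n}$. Choose $\lambda$ so that the $\lambda$-neighbourhood of $Z_i$ lies in $Z_{i+1}$ for every $i<3n$. Let $T$ have width less than $\lambda$, and put $s_i=1+i/n$. It suffices to prove that, for $0\le i<n$,
\[
Z_{3i}\cup T(s_i)\ \prec\ Z_{3i+3}\cup T(s_{i+1}).
\]
The first set lies in the interior of the second.

Fix a graph $Y$ and $k\ge1$. By Lemma \ref{lem:addgraph}, there are $h_1,\dots,h_k\in G$, supported in $Z_{3i+3}\cup T(s_{i+1})$, such that $Y$ and the sets $h_j(Z_{3i+1}\cup T(0))$ are pairwise disjoint. This remains true with $T(0)$ replaced by a small neighbourhood $U$. Lemma \ref{lem:shrink} gives $\sigma$, supported in $T(s_{i+1})$, which maps $T(s_i)$ into $U$ and moves points by less than $\lambda$. Thus
\[
\sigma\big(Z_{3i}\cup T(s_i)\big)\subset Z_{3i+1}\cup U,
\]
and the elements $h_1\sigma,\dots,h_k\sigma$ are as required.
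\end{proof}

\subsection{Actions of general type}

\begin{proposition}\label{prop:ngt}
The group $G$ has Property $\ngt$.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:simple}, $G$ is simple and satisfies ($\mathbf F$). To verify ($\mathbf S$), fix a chart $\psi$ and let $B=B_{1/2}$, as in Example \ref{ex:balls}. Choose a non-trivial twist $f=\psi\tau_u\psi^{-1}$ with $\psi(S^1\times\supp(u))\subset B$. Since $B$ is $3$-thin, Proposition \ref{prop:addtubes} gives $\lambda>0$ such that $B\cup T(1)$ is displaceable whenever $T$ has width less than $\lambda$.

For $g\in G$, the element $gfg^{-1}$ is the twist defined by $u$ and the chart $g\psi$. By Lemma \ref{lem:split}, it is a product $t_1\cdots t_m$, where $t_j$ is supported in $gB\cap T_j(1)$ and $T_j$ has width less than $\lambda$. So $B\cup\supp(t_j)$ is displaceable, and Theorem \ref{thm:criterion} applies.
\end{proof}

\subsection{Lineal and focal actions}

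It remains to exclude unbounded quasimorphisms. For this we split the factors of a long product of twists one after another, each more finely than the last, and collect the pieces of the same colour.

\begin{proposition}\label{prop:decomposition}
Let $g\in G$ and $n\ge1$. There are $n$-thin sets $Z_1,\dots,Z_m$ and a factorisation $g=A_1\cdots A_m$ in which each $A_j$ is a product of twists supported in $Z_j$.
\end{proposition}

\begin{proof}
The twists generate a non-trivial normal subgroup, so $g$ is a product of $\ell$ twists for some $\ell$. We argue by induction on $\ell$, for all $n$ at once. For $\ell=0$, take $Z_j=\emptyset$.

Suppose that $g=g'\tau$, where $\tau$ is a twist and $g'$ is a product of $\ell-1$ twists. By induction, $g'=A_1'\cdots A_m'$, where $A_j'$ is a product of twists supported in a $3n$-thin set $Z_j'$. Choose $\lambda$ so that Proposition \ref{prop:addtubes} holds for all the sets $Z_j'$. Put
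\[
R_j=A'_{j+1}\cdots A'_m\qquad(0\le j\le m),
\]
so that $R_0=g'$ and $R_m=1$. By Lemma \ref{lem:split}, $\tau=t_1\cdots t_m$, where $t_j$ is a twist supported in $T_j(1)$ and $R_jT_j$ has width less than $\lambda$. Define
\[
A_j=A_j'\,\big(R_jt_jR_j^{-1}\big),\qquad Z_j=Z_j'\cup R_jT_j(1).
\]
Then $Z_j$ is $n$-thin, and $A_j$ is a product of twists supported in $Z_j$. Finally $A_j=R_{j-1}t_jR_j^{-1}$, so the product telescopes:
\[
A_1\cdots A_m=R_0\,t_1\cdots t_m\,R_m^{-1}=g'\tau=g.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\varphi$ be a homogeneous quasimorphism on $G$. By Lemma \ref{lem:commuting}, $\varphi$ is a homomorphism on $G_Z$ whenever $Z$ is $1$-thin.

For a chart $\psi$, any two elements of $H=\psi\Diff^\infty_c(O)_0\psi^{-1}$ are supported in a common ball $B_s$, which is $1$-thin. So $\varphi$ is a homomorphism on $H$. Since $H$ is perfect by Theorem \ref{thm:simple}, $\varphi$ vanishes on $H$. In particular, it vanishes on all twists.

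Given $g\in G$, write $g=A_1\cdots A_m$ as in Proposition \ref{prop:decomposition}, with $n=1$. By the two preceding paragraphs, $\varphi(A_j)=0$ for each $j$. Hence $|\varphi(g)|\le(m-1)D(\varphi)$. So $\varphi$ is bounded, and thus zero.

It follows that $G$ has no unbounded quasimorphism. Being infinite and simple, it has no proper subgroup of finite index. By Propositions \ref{prop:ngt} and \ref{prop:ngt-nl}, it is hereditary $\nl$.
\end{proof}

\begin{remark}\label{rem:critical}
For $r=d+1$, let $G$ be the commutator subgroup of $\Diff^r_c(M)_0$, which is simple by \cite{Eps}. It contains the perfect groups $\psi\Diff^\infty_c(O)_0\psi^{-1}$ for all $C^r$ charts $\psi$, so it is generated by them. Smooth fragmentation in $O$ then gives ($\mathbf F$). All the maps constructed above are products of elements of these groups. So the same proof shows that $G$ is hereditary $\nl$.
\end{remark}

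\section{Groups preserving a volume form}\label{s:volume}

In this section $M$ is a closed connected smooth manifold of dimension $d\ge3$, with a volume form $\omega$ normalised to have total volume $1$. We write $G=\Diff^\infty(M)_0$, and $N$ for the kernel of the flux homomorphism.

The splitting of twists already respects volume, but the shrinking of tubes does not. We correct this using two forms of Moser's theorem \cite{Mos}.
\begin{enumerate}[label=(M\arabic*),noitemsep]
\item If two positive volume forms have the same integral and agree outside a compact subset of a connected open set $\Omega$, then an element of $G_\Omega$ takes one to the other.
\item An element of $G$ that preserves $\omega$ lies in $\Diff(M,\omega)_0$.
\end{enumerate}

\begin{lemma}\label{lem:moser}
Let $Z$ be a compact set of volume less than $1/2$. Suppose that $\Omega=M\setminus Z$ is connected and that $H_1(\Omega;\R)\to H_1(M;\R)$ is onto. If $Z$ is displaceable by $G$, then it is displaceable by $N$.
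\end{lemma}

\begin{proof}
We may assume that $Z\ne\emptyset$. Let $a_0\in G$ displace $Z$. By the hypothesis on volume, there are smooth functions $\chi,\chi':M\to[0,1]$ with disjoint supports, equal to $1$ near $Z$ and near $a_0Z$ respectively, such that $\chi\omega+\chi'(a_0)_*\omega$ has integral less than $1$. For a suitable constant $t>0$, the form
\[
\nu=\chi\,\omega+\chi'\,(a_0)_*\omega+t\,(1-\chi-\chi')\,\omega
\]
is a volume form of total volume $1$.

Since $\nu=\omega$ near $Z$, (M1) gives $b\in G_\Omega$ with $b^*\omega=\nu$. The form $(ba_0)^*\omega=a_0^*\nu$ also equals $\omega$ near $Z$. So (M1) gives $c\in G_\Omega$ such that $a=ba_0c$ preserves $\omega$. We have $aZ=ba_0Z\subset\Omega$, and $a\in\Diff(M,\omega)_0$ by (M2).

By Poincar\'e duality and the hypothesis on $H_1$, every class in $H^{d-1}(M;\R)$ is represented by a closed form with compact support in $\Omega$. Such a form is $\iota_V\omega$ for a divergence-free vector field $V$ supported in $\Omega$. Choose $V$ so that its time-one map $e$ has flux opposite to that of $a$. Then $ae\in N$, and $aeZ=aZ$ is disjoint from $Z$.
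\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:volume}]
By Theorem \ref{thm:flux}, $N$ is simple and satisfies ($\mathbf F$). We verify ($\mathbf S$).

Choose a chart $\psi$ whose image has volume less than $1/4$, and such that $\psi^*\omega$ is a constant multiple of the Lebesgue form. For $g\in N$, the chart $g\psi$ has the same properties. A twist in such a chart is the time-one map of a divergence-free vector field supported in a ball, so it belongs to $N$.

Define $B_s$, $B=B_{1/2}$ and $f$ as in the proof of Proposition \ref{prop:ngt}. Choose $\lambda$ so that the $\lambda$-neighbourhood of $B$ lies in $B'=B_{2/3}$. For $g\in N$, Lemma \ref{lem:split} gives $gfg^{-1}=t_1\cdots t_m$, where $t_j\in N$ is supported in $gB\cap T_j(1)$, and $T_j$ is a tube system with chart $g\psi$ and width less than $\lambda$. It suffices to show that $B\cup T(1)$ is displaceable by $N$ for any such tube system $T$.

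Consider the compact set $L=B'\cup T(0)$. It has the following four properties.
\begin{enumerate}[label=(\roman*),noitemsep]
\item It is displaceable by $G$.
\item Its complement is connected.
\item Its complement contains loops that span $H_1(M;\R)$.
\item Its volume is less than $1/4$.
\end{enumerate}
Indeed, (i) follows from Example \ref{ex:balls} and Lemma \ref{lem:addgraph}. Items (ii) and (iii) hold by general position, since $L$ is the union of a smooth ball and finitely many smooth circles, and $d\ge3$. Item (iv) holds because $T(0)$ has volume zero.

Write $M\setminus L$ as an increasing union of connected open sets whose closures lie in $M\setminus L$. The complements of these sets are compact neighbourhoods of $L$ that decrease to $L$. So one of them, say $L'$, also satisfies (i)--(iv).

By Lemma \ref{lem:shrink} there is $\sigma\in G_{T(2)}$ with $\sigma T(1)\subset L'$ and $\sigma B\subset B'$. Then $Z=\sigma^{-1}L'$ contains $B\cup T(1)$ and satisfies (i)--(iii). Moreover,
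\[
Z\subset L'\cup T(2)\subset L'\cup g\psi(O),
\]
so $Z$ has volume less than $1/2$. By Lemma \ref{lem:moser}, $Z$ is displaceable by $N$. This proves ($\mathbf S$), and $N$ has Property $\ngt$ by Theorem \ref{thm:criterion}.

Finally, a general type action factors through the quotient by any normal subgroup with Property $\ngt$ \cite[Corollary 4.11]{BFFG}. The quotient $\Diff(M,\omega)_0/N$ is abelian, so it has no general type action. Hence $\Diff(M,\omega)_0$ has Property $\ngt$ as well.
\end{proof}

\section{Consequences}\label{s:consequences}

\subsection{Closed manifolds}

\begin{proof}[Proof of Corollary \ref{cor:classification}]
Clearly (2) implies (1). Assume (1). By Theorem \ref{thm:main}, $M$ has dimension at most two. It is not $S^1$ or $S^2$, because all isometric actions of $\Homeo(S^d)$ have bounded orbits \cite{CF}, and this property passes to subgroups of finite index. So (3) holds.

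If (3) holds, a general type action is given by a fine curve graph. See \cite{BHW} for orientable surfaces, \cite{KK} for non-orientable surfaces of genus at least three, and \cite{Bok1,Bok2} for the Klein bottle and the projective plane.
\end{proof}

\subsection{Mapping class groups}

An action on a hyperbolic space \emph{factors} through a quotient if its restriction to some invariant quasiconvex subspace is equivariantly quasi-isometric to an action of that quotient \cite[Definition 2.19]{BFFG}.

\begin{corollary}\label{cor:mcg}
Let $M$ be a closed connected manifold of dimension $d\ge3$, and let $0\le r\le\infty$ with $r\ne d+1$. Every general type action of $\Diff^r(M)$ factors through the mapping class group $\pi_0\Diff^r(M)$. Moreover, $\Diff^r(M)$ is (hereditary) $\nl$ if and only if its mapping class group is.
\end{corollary}

\begin{proof}
The kernel of $\Diff^r(M)\to\pi_0\Diff^r(M)$ is hereditary $\nl$ by Theorem \ref{thm:main}. The first assertion follows from \cite[Corollary 4.11]{BFFG}. The second holds because the class of (hereditary) $\nl$ groups is closed under quotients and extensions \cite[Propositions 4.1 and 4.9]{BFFG}.
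\end{proof}

\subsection{Splittings}

\begin{corollary}
None of the groups in Theorems \ref{thm:main} and \ref{thm:cantor} is a non-trivial amalgamated free product. Neither is the kernel of the flux homomorphism in Theorem \ref{thm:volume}.
\end{corollary}

\begin{proof}
A non-trivial amalgam either has a general type action on its Bass--Serre tree or surjects onto the infinite dihedral group. Both are impossible for a simple group with Property $\ngt$.
\end{proof}

\begin{remark}
Two questions are not settled here. Theorem \ref{thm:volume} does not address focal actions. We also do not know whether Hamiltonian diffeomorphism groups in dimension at least four have Property $\ngt$. The proof above does not apply to them, because cutting off a Hamiltonian twist as in Lemma \ref{lem:split} does not produce symplectic maps.
\end{remark}

\end{document}
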